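# Optimal Query Time for Open Addressing Without Reordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly one can search an open-addressed hash table whose keys never move. At load factor $1-\delta$, elastic hashing finds any given key in $O(\log\delta^{-1})$ expected probes, which is optimal for queries that follow a fixed probe sequence. We show that adaptive queries need only $O(1+\log\delta^{-1}/\log\log n)$ expected probes, whether or not the key is present, and we prove a matching lower bound. Insertions and amortized queries take $O(1)$ expected probes. For fixed probe sequences, we reduce the cost of negative queries from $O(\log^2\delta^{-1})$ to $O(\log\delta^{-1}\log\log\delta^{-1})$, which is optimal up to the last factor.

## 1 Introduction

This paper asks how fast a search can be in a hash table that stores only its keys and never moves them. The known answer is logarithmic in the inverse of the fraction of free slots. We show that this bound comes from the use of a fixed probe sequence, and we find the optimal bound without that restriction.

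**Background.** Distinct keys are inserted one at a time into an array of $n$ slots. Each slot is free or holds one key, and the table keeps $O(\log n)$ bits of metadata. In a table ***without reordering***, a key stays forever in the slot that its insertion chose. A ***positive query*** must probe the slot holding its key. A ***negative query*** must correctly report that its key is absent.

Time means the number of probes, counted as at least one per operation, and hash functions are fully random. A ***worst-case expected*** bound holds for each individual operation. The ***amortized expected*** query time is the expected time to query a random stored key.

A table is ***oblivious*** if a query for $x$ reads a prefix of a sequence fixed by $x$ and the hash functions. What the query sees affects only when it stops. In a ***non-oblivious*** table [3, 8], it may also affect where the query probes next.

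Yao [12] proved that greedy oblivious tables have amortized expected query time $\Omega(\log\delta^{-1})$ at load factor $1-\delta$. Farach-Colton, Krapivin and Kuszmaul [4] avoided this bound with *elastic hashing*. Their main theorem gives amortized expected query time $O(1)$, and worst-case expected time $O(\log\delta^{-1})$ for insertions and positive queries. They recently reduced the insertion time to $O(1)$ [6].

The query bound has not moved, because [4] proves it optimal for oblivious tables. Non-oblivious tables can beat oblivious lower bounds by encoding information in the arrangement of their keys [3, 7]. However, the known encodings permute the keys, which our setting forbids.

> **Question 1.** Can any open-addressed table without reordering achieve worst-case expected query time $o(\log\delta^{-1})$?

Less is known about negative queries. The results above for tables without reordering do not cover them. The best bound we know of is $O(\log^2\delta^{-1})$, from *funnel hashing* [4], which has neither constant insertion time nor constant amortized query time.

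> **Question 2.** Can an oblivious table without reordering answer negative queries in expected time $o(\log^2\delta^{-1})$?

**This paper: Tight bounds for adaptive queries.** Our main construction, ***ledger hashing*** (Section 3), answers Question 1.

**Theorem 1.** *There is a non-oblivious open-addressed table without reordering that supports $n$ insertions into $n$ slots with the following guarantees. The worst-case expected insertion time and the amortized expected query time are $O(1)$. For every $\delta\ge 1/n$, while at least $\delta n-1$ slots are free, every positive or negative query takes expected time*
$$O\left(1+\frac{\log\delta^{-1}}{\log\log n}\right).$$
*The table does not need to know $\delta$.*

Thus every operation takes constant expected time at load factor $1-1/\operatorname{polylog} n$, where oblivious queries need $\Omega(\log\log n)$. In a completely full table, queries take $O(\log n/\log\log n)$ instead of $\Theta(\log n)$.

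Ledger hashing is built on a simpler table, ***timestamp hashing*** (Section 2), which answers Question 2. It stays within the model of [4].

**Theorem 2.** *Given $\delta\in[1/n,1/4]$, there is an oblivious table without reordering that supports $n-\lfloor\delta n\rfloor$ insertions with worst-case expected insertion time $O(1)$ and amortized expected query time $O(1)$. Every positive query takes expected time $O(\log\delta^{-1})$, and every negative query takes expected time $O(\log\delta^{-1}\log\log\delta^{-1})$.*

The new part of Theorem 2 is the bound on negative queries. In Section 4 we show that Theorem 1 is optimal, and that Theorem 2 is within a factor $O(\log\log\delta^{-1})$ of optimal. We do not close that last gap.

**Theorem 3.** *Let $\delta\in[1/n,1/4]$, and let the universe have at least $2n$ keys. In any table without reordering that supports $n-\lfloor\delta n\rfloor$ insertions, the worst-case expected times of positive and of negative queries are both $\Omega(\log\delta^{-1}/\log\log n)$, regardless of the insertion time. If the table is oblivious, the worst-case expected time of negative queries is $\Omega(\log\delta^{-1})$.*

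**Additional history and related work.** Pretzel probing [5] obtains the positive-query bounds of elastic hashing by a different method. If reordering is allowed, all operations can take constant expected time, both in oblivious insert-only tables [6] and in non-oblivious dynamic tables [3].

We use several earlier ideas.

- The shrinking subarrays, the batches, and the ordering of probes by $ij^2$ come from [4].
- Trees that fill from the bottom, in stages of increasing height, are the idea behind the constant insertion time of [6].
- Stopping a search according to the hash values of stored keys goes back to ordered hashing [1]. Krapivin, Kuszmaul and Wang [11] let a hash value decide when a key may enter a subarray, and send early and late keys to opposite halves of it. We use both devices.
- Reading a word from the hash of the key in a designated slot, shifted by a random pad, comes from partner hashing [3].
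- The lower bounds combine the chronogram method [9] with the counting argument for approximate membership [2].

The main new ingredient is a way to write long words without moving keys, in constant expected time per insertion, while every key remains findable. We use these words to pass a summary of many subarrays forward into smaller ones. We count only probes and do not optimize constants.

## 2 Timestamp Hashing

In this section we prove Theorem 2. The goal is to search any one subarray in $O(1)$ expected time, even when the key is not there. Let $\eta=10^{-4}$, let $b$ be a sufficiently large constant power of two, and assume that $n$ is large.

**The layout.** A ***tree*** of height $h$ is a complete binary tree with $2^h$ leaves. Each leaf has $b-2$ slots and each internal node has two. A node is ***full*** if its own slots are occupied. A ***level*** of height $h$ consists of two such trees, numbered $0$ and $1$, and has $N_h=2b2^h-4$ slots.

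Take one level of each height $0,1,\dots$ for as long as they fit. Then add further levels greedily, from the largest height down. Since $N_{h+1}\le 3N_h$, each height is used between one and three times, and $O(1)$ slots are left over. Call the levels $A_1,\dots,A_{\ell+1}$, with heights $h_1\ge\dots\ge h_{\ell+1}=0$. Add the leftover slots to $A_{\ell+1}$, which we call the ***tail*** and treat as an unstructured array of constant size.

Put $m_i=2b2^{h_i}$ and $g_i=m_i/16$. Then $m_1=\Theta(n)$, $m_{i+1}\ge m_i/2$, and $m_i=O(n2^{-i/3})$.

Each key $x$ has the following independent hash values:

- a ***color*** $c(x)$, equal to $k\ge1$ with probability $p_k=\eta2^{-k/4}$, and to $0$ with the remaining probability, which is at least $1-6\eta$;
- uniform reals $\tau(x),\rho(x)\in[0,1)$;
- a uniform bit $\sigma_i(x)$ for each level $A_i$.

Number the nodes of each height from left to right, starting at $0$. The ***target*** of $x$ in $A_i$ is node $\lfloor\tau(x)2^{h_i-c(x)}\rfloor$ of height $c(x)$ in tree $\sigma_i(x)$. There is no target if $c(x)>h_i$. The ***home*** of $x$ is leaf $\lfloor\rho(x)2^{h_i}\rfloor$ of the other tree.

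**The algorithm.** A key can enter a level in two ways.

To ***drop*** a key into a non-full node, move to a non-full child for as long as one exists, and then use the first free slot of the node reached. This maintains the invariant that a full node has a full subtree.

To insert a key as a ***guest***, scan the leaves of its home tree cyclically from its home, and use the first free slot. Level $A_i$ receives exactly $g_i$ guests, before any other keys. Since $g_i<(b-2)2^{h_i}$, the scan succeeds. Guests of the tail take any free slot there.

The insertions are divided into ***batches***. Batch $0$ consists of the $g_1$ guests of $A_1$. For $1\le i\le\ell$, batch $i$ has $m_i-4-g_i+g_{i+1}$ keys. Batch $\ell+1$ fills the tail.

For $1\le i\le\ell$, batch $i$ is divided into ***stages*** $0,1,\dots,h_i$, in that order. Stage $k\ge1$ has
$$\left\lceil \eta m_i\left(2^{-k/4}+2^{-|k-\kappa|/4}\right)\right\rceil$$
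keys, where $\kappa\ge0$ is an integer chosen later. No hidden constant depends on $\kappa$. These stages contain at most $17\eta m_i+h_i$ keys, and stage $0$ contains the rest. A key $x$ arriving in stage $k$ is handled as follows.

1. If $c(x)=k$ and the target of $x$ in $A_i$ is not full, drop $x$ into its target.
2. Otherwise, if $A_{i+1}$ has fewer than $g_{i+1}$ guests, make $x$ a guest of $A_{i+1}$.
3. Otherwise, ***flag*** $A_i$ and drop $x$ into a non-full root of $A_i$.

The batch size ensures that a non-full root exists in Case 3. It also ensures that the batch ends with $A_i$ full and with exactly $g_{i+1}$ guests in $A_{i+1}$. The metadata consists of the number of keys, the current number of guests, and the flags.

During batch $i$ only $O(m_i)$ slots are free. Hence, if at least $\delta n-1$ slots are free, the current batch satisfies
$$i=O(1+\log\delta^{-1}).\tag{1}$$

**Reading the past from the keys.** In an unflagged level, a stored key reveals when it arrived. A key $y$ in tree $1-\sigma_i(y)$ is a guest. A key $y$ in tree $\sigma_i(y)$ arrived in stage $c(y)$.

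This gives the following ***level search*** for $x$ in $A_i$. If $A_i$ is flagged, scan all of it. Otherwise put $k=c(x)$ and perform two steps.

(a) Scan leaves cyclically from the home of $x$. Stop after the first leaf that contains a free slot or a non-guest.

(b) If $k\le h_i$ and stage $k$ of batch $i$ has begun, probe the target and its children. If $k\ge2$ and the second slots of both children hold keys of color $k-1$, stop. Otherwise scan the target's subtree.

The search is correct. A guest passes only leaves that are full of guests, so (a) reaches it. If (b) stops early, both child subtrees were full before stage $k$, so a key dropped into the target in stage $k$ is in the target itself.

**Algorithm analysis.** For use in Section 3, we analyze a slightly more general process. A separate hash value declares each guest ***exceptional*** with probability at most $\eta$. An exceptional guest may either follow the usual rule or take the free first slot of an internal node. The latter choice makes no node full, so it preserves the invariant. The level search need not find keys placed in this way. For Theorem 2, no guest is exceptional.

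We extend the input to $n$ keys for the analysis, and we repeatedly use the following observation.

> **Freshness.** The sequence of guests of $A_i$ is determined by the history before batch $i-1$ and by the values $c,\tau,\sigma_{i-1}$ of the keys in that batch. Given this information, all other hash values of these keys, and all hash values of later keys, remain independent with their original distributions.

In the next three lemmas, fix any key $x$, stored or not, and condition on all its hash values. Fix also a level $A_i$ with $i\le\ell$, and write $h=h_i$, $m=m_i$, $g=g_i$.

Call a leaf ***crowded*** if it is full once all guests have arrived. Let $R_i$ be one plus the number of consecutive crowded leaves starting at the home of $x$.

**Lemma 4.** *For every integer $r\ge1$, $\Pr[R_i>r]\le2^{-r}$.*

*Proof.* Not every leaf of a tree is crowded. So if $R_i>r$, the home of $x$ lies in a maximal cyclic run of $s\ge r$ crowded leaves. All keys in the run have their homes in it. Thus at least $(b-2)s-1\ge bs/2$ guests other than $x$ have homes there.

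For a fixed interval of $s$ leaves, freshness makes this count binomial, with mean at most $gs/2^{h+1}=bs/16$. By a Chernoff bound, it reaches $bs/2$ with probability at most $2^{-bs/2}$. Summing over intervals gives $\sum_{s\ge r}s2^{-bs/2}\le2^{-r}$. ∎

Next consider the ***unforced*** version of batch $i$, which discards every key that fails Case 1. It agrees with the real process on $A_i$ until $A_i$ is flagged. Call a node of height $k$ ***late*** if it is not full at the end of stage $k$ of the unforced process. Define
$$\mu_k=2^{k/2}+2^{(3k-|k-\kappa|)/4}.$$

**Lemma 5.** *A given node of height $k$ is late with probability at most $e^{-\mu_k}$. The level is flagged with probability at most $2e^{-\mu_h}$.*

*Proof.* For a node $u$ of height $j$, let $X_u$ count the keys of stage $j$ whose target is $u$. If $u$ is a leaf, also count the non-exceptional guests whose home is $u$. Each key counts toward at most one node.

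Suppose that $v$ is late. Let $V$ be the set of nodes reachable from $v$ by downward paths of late nodes. A key counted by $X_u$, with $u\in V$, found $u$ non-full and was placed in its subtree. It cannot have been placed at or below a non-late proper descendant of $u$, because that subtree was full by the end of an earlier stage. It was therefore placed in $V$. Writing $\operatorname{cap}(V)$ for the number of slots in $V$, we obtain
$$\sum_{u\in V}X_u\le\operatorname{cap}(V).\tag{2}$$

We now bound the probability of (2) for a fixed $V$. Ignore the conditioning on $x$ for a moment. Since $g_{i+1}\ge m/32$ and $h+4\le\eta m$, the guests and stage $0$ together contain at least $(1+1/32-18\eta)m$ keys. For a leaf $u$, this gives
$$\mathbb E X_u\ge(1-6\eta)(1+1/32-18\eta)b\ge1.02b=:\lambda_0.$$
For a node of height $j\ge1$, the stage length gives $\mathbb E X_u\ge\eta^2b\mu_j=:\lambda_j$.

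By freshness, the keys other than $x$ contribute independent indicators to the left side of (2). Omitting $x$ lowers the mean by at most $1$. Put $z=1.01$ and
$$w_0=z^be^{-(1-1/z)\lambda_0},\qquad w_j=z^2e^{-(1-1/z)\lambda_j}\quad(j\ge1).$$
A sum $X$ of independent indicators satisfies $\Pr[X\le a]\le z^ae^{-(1-1/z)\mathbb EX}$. Hence (2) has probability at most $2\prod_{u\in V}w_{\operatorname{height}(u)}$. Because $1.02(1-1/z)>\ln z$, taking $b$ large ensures $w_j\le e^{-\mu_j}/8$ for all $j\ge0$.

Let $s_k$ be the sum of $\prod_{u\in V}w_{\operatorname{height}(u)}$ over all connected sets $V$ whose top node is a given node of height $k$. Then
$$s_0=w_0,\qquad s_k=w_k(1+s_{k-1})^2.$$
By induction, $s_k\le4w_k\le1$. The node is therefore late with probability at most $2s_k\le e^{-\mu_k}$.

Finally, if neither root is late, the unforced process fills $A_i$. It then discards exactly $g_{i+1}$ keys, so the real process never reaches Case 3. ∎

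Define
$$Z_i=R_i+2^{c(x)}\,\mathbf 1[\text{the target of $x$ in $A_i$ has a late child}]+m_i\,\mathbf 1[A_i\text{ is ever flagged}],$$
and put $Z_i=1$ for indices outside $1,\dots,\ell$.

**Lemma 6.** *We have $\mathbb E[Z_i^2]=O(1)$. At any time, a level search for $x$ in $A_i$ takes $O(Z_i)$ probes. If $x$ belongs to batch $i$, its insertion takes $O(Z_i+Z_{i+1})$ probes, apart from any extra work it does as an exceptional guest.*

*Proof.* By Lemmas 4 and 5, the three terms of $Z_i$ have second moments $O(1)$, at most $2\cdot4^ke^{-\mu_{k-1}}$ when $k=c(x)\ge1$, and at most $2m^2e^{-\mu_h}$. All are $O(1)$ because $\mu_j\ge2^{j/2}$.

Step (a), or a guest insertion, visits at most $R_i$ leaves. Suppose that the level is unflagged, that stage $k$ has begun, and that the target has no late child. A drop into the target then takes $O(1)$ probes, as does (b) when $k\le1$.

If $k\ge2$, the second slots of the children were filled by the end of stage $k-1$. They could not be filled in an earlier stage, whose targets are lower in the tree. Their keys therefore have color $k-1$, and (b) stops early. The last two terms of $Z_i$ pay for all remaining cases. ∎

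It remains to arrange the level searches into one fixed sequence.

*Proof of Theorem 2.* By (1), only the first $L=O(\log\delta^{-1})$ levels are used, and we may take $L\ge3$. Let $\kappa$ be least such that $2^{3\kappa/4}\ge\ln L$.

For each level, form a list for $x$ by interleaving three lists, each repeated indefinitely:

- the leaf slots, in cyclic order from the home of $x$;
- the slots of the target's subtree in breadth-first order, if there is a target;
- all slots of the level.

The level search uses only the first $O(Z_i)$ entries. Let $(i,j)$ denote entry $j$ of the list for $A_i$.

The probe sequence of $x$ starts with the tail. It then alternates between two enumerations. The first lists all pairs in increasing order of $ij^2$. The second lists the pairs with $i\le L$ in increasing order of $j$. A query stops when it finds $x$ or has seen enough to complete the searches of all levels in use.

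At most $\sum_jX/j^2<2X$ pairs satisfy $ij^2\le X$. A key of batch $i$ is therefore found within $O((i+1)(Z_i^2+Z_{i+1}^2))$ probes, which has expectation $O(i+1)$. By (1), this is $O(\log\delta^{-1})$.

Batch $0$ has $\Omega(n)$ keys and batch $i$ has $O(n2^{-i/3})$, so the amortized query time is $O(1)$ at every moment. Lemma 6 gives the insertion bound.

By the second enumeration, a negative query takes $O(L\max_{i\le L}Z_i)$ probes. We bound the contributions of the three terms to $\mathbb E\max_iZ_i$. Lemma 4 gives $\mathbb E\max_iR_i=O(\log L)$. The flags contribute at most $\sum_i2m_ie^{-\mu_{h_i}}=O(1)$. Since $x$ has the same color in every level, the middle terms contribute at most
$$\sum_{k\ge1}p_k2^k\min\{1,\,2Le^{-\mu_{k-1}}\}.$$
The terms with $k\le\kappa$ sum to $O(2^{3\kappa/4})=O(\log L)$. For $k>\kappa$ we have $\mu_{k-1}\ge2^{(k-1)/2}+\ln L$, so the other terms sum to $O(1)$. The expected time is thus $O(L\log L)$. ∎

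## 3 Ledger Hashing

In this section we prove Theorem 1. We start from timestamp hashing with $\kappa=0$, and add a way to rule out
$$K=\lfloor(\log\log n)/20\rfloor$$
levels with $O(1)$ probes. We take $n$ large enough that $2^{-K}\le\eta$.

**The ledgers.** Call a level ***large*** if its height is at least $\sqrt{\log n}$. Divide the large levels, except for the last two, into ***groups*** of $K$ consecutive levels. The final group may be shorter.

Consider a group whose first level has height $H$, and put $W=2^{H-6K}$. For a level $A_j$ of the group, each of its trees has $W$ subtrees of height $h_j-H+6K\in(5K,6K]$. For $0\le a<W$, ***page*** $a$ of $A_j$ consists of subtree number $a$ in each of the two trees.

Give each key a random $7K$-bit ***fingerprint***. The ***digest*** of a full page lists, slot by slot, the fingerprint and the bit $\sigma_j$ of each occupant.

Every grouped level $A_j$ has a ***ledger*** with $W$ entries. It is stored in $A_{j+2}$ and written during batch $j+1$, after which it is ***finished***. Entry $a$ is either blank or contains a word $D_j(a)$, defined as follows.

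- If $A_j$ is first in its group, $D_j(a)$ is the digest of page $a$ of $A_j$.
- Otherwise, if entry $a$ of the preceding ledger is blank or equals a special symbol $\bot$, then $D_j(a)=\bot$.
- Otherwise, $D_j(a)$ is $D_{j-1}(a)$ followed by the digest of page $a$ of $A_j$.

Both $A_j$ and the preceding ledger are complete before batch $j+1$. Thus $D_j(a)$ is fixed before its ledger is written.

Fix $j$, and put $g=g_{j+2}$, $S=g/W$ and $Q=4^KW$. Since $h_{j+2}\ge H-K-1$ and $b\ge16$, we have $S\ge2^{5K}$. A page of $A_j$ has at most $m_j/W\le64S$ slots.

A word has $O(K^22^{6K})=o(\sqrt{\log n})$ bits, whereas $\log Q=H-4K$. We may therefore regard words as elements of $\mathbb Z_Q$. The hash functions supply independent uniform pads $\pi_j(a)\in\mathbb Z_Q$. Put
$$P(a)=D_j(a)+\pi_j(a).$$

Designate the first slots of $W+Q$ internal nodes in tree $0$ of $A_{j+2}$. There are enough nodes, since $W+Q\le2^{H-4K+1}<2^{h_{j+2}}$. Call these slots $F[a]$, for $0\le a<W$, and $B[q]$, for $q\in\mathbb Z_Q$.

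For each ledger, each key $x$ has new independent uniform hash values
$$u(x)\in[0,1),\qquad a(x)\in\{0,\dots,W-1\},\qquad q(x)\in\mathbb Z_Q.$$

**Writing without moving keys.** We would like $F[a]$ to hold a key $x$ with $q(x)=P(a)$, since one probe then reveals $D_j(a)$. But an arriving key cannot afford to invert $P$, and neither can a later query for that key.

We solve this with two keys. The first has $a(y)=a$, computes $P(a)$, and takes the slot $B[P(a)]$. The second has $q(x)=P(a)$. It finds $y$ in $B[q(x)]$, learns $a$ from it, and takes $F[a]$. Each key then points to the other. Until the second key arrives, a query can find the first by repeating its computation.

That computation is expensive, so few keys may attempt it at first. We admit more of them as blank entries become rare.

Formally, divide an initial part of the guest sequence of $A_{j+2}$ into ***rounds*** $r=1,\dots,K$. Round $r$ has two halves, each with $g2^{-r-1}$ guests. Put $\theta_r=24\cdot2^r/S\le2^{-K}$. A guest $x$ with $\sigma_{j+2}(x)=1$ acts as follows.

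1. In the first half of round $r$, if $u(x)\le\theta_r$, it probes $F[a(x)]$. If that slot is free, it computes $P(a(x))$ and takes $B[P(a(x))]$ if that slot is free.
2. In the second half, if $u(x)\le2^{-K}$, it probes $B[q(x)]$. If that slot holds a key $y$ and $F[a(y)]$ is free, it takes $F[a(y)]$.

A guest placed by these rules is a ***scribe***. All other guests are inserted as usual. Declaring the guests with $u(x)\le2^{-K}$ exceptional, we see that Lemmas 4–6 apply.

Designated slots that no scribe takes are later filled by drops. As long as $A_{j+2}$ is unflagged, the occupant $y$ of such a slot is a scribe exactly when $\sigma_{j+2}(y)=1$. Entry $a$ is ***blank*** if $F[a]$ does not hold a scribe. Otherwise its occupant $x$ satisfies $D_j(a)=q(x)-\pi_j(a)$.

Reading an entry thus takes one probe. Computing $P(a)$ from its definition takes $O(S)$ probes, and gives the same result at any time after batch $j$.

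If a large level is ever flagged, we stop using scribes and answer all queries by scanning the array.

**The query algorithm.** We first describe the ***scribe search*** for $x$ in a level that stores a ledger. Let $r$ be the latest round to have begun, so that $r=K$ for a finished ledger. If no round has begun or $u(x)>2^{-K}$, do nothing. Otherwise:

- Probe $B[q(x)]$. If it holds a scribe $y$, probe $F[a(y)]$.
- If also $u(x)\le\theta_r$, obtain $P(a(x))$ by reading entry $a(x)$, or by computing it if that entry is blank. Then probe $B[P(a(x))]$.

The thresholds $\theta_r$ increase with $r$, so this finds $x$ whenever it is a scribe of the level.

A query scans the tail. It then visits $A_1,A_2,\dots$ through the last level in use, stopping if it finds $x$. On entering a group, it reads entries
$$a=\lfloor W\tau(x)\rfloor\quad\text{and}\quad a'=\lfloor W\rho(x)\rfloor$$
from the group's latest finished ledger, if there is one. A level $A_j$ is ***excluded*** if all of the following hold.

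1. The entries read supply the digests of pages $a$ and $a'$ of $A_j$.
2. $c(x)\le5K$.
3. The digest of page $a'$ shows that step (a) of the level search would stop without leaving that page.
4. Neither digest contains the fingerprint of $x$.

At each level, the query runs the level search unless the level is excluded. It also runs the scribe search if the level stores a ledger.

Conditions 2 and 3 imply that the level search would stay inside the two pages. By Condition 4 it would not find $x$. Hence queries are always correct.

**Algorithm analysis.** We analyze an idealized process that is told which keys are scribes and never abandons the ledgers. It agrees with the real process until a large level is flagged. By Lemma 5, that event has probability
$$O(\log n)\exp\left(-2^{\sqrt{\log n}/2}\right)=n^{-\omega(1)}.$$
Every operation then costs $O(n)$, so the event adds $o(1)$ to each expectation.

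We begin by showing that blank entries disappear quickly.

**Lemma 7.** *Fix a ledger, an address $a$, and a key $x$. Condition on all hash values of $x$ and on the guest sequence of the level storing the ledger. For $0\le r\le K$, entry $a$ is blank after $r$ rounds with probability at most $2\cdot4^{-r}$.*

*Proof.* Let this be the ledger of $A_j$. Condition also on the history before batch $j+1$, which fixes every word $D_j(\cdot)$. The pads have not been used, so the values $P(\cdot)$ are independent and uniform. The probability that another address has the value $P(a)$ is at most $W/Q=4^{-K}$. Fix pads for which this does not happen. Then only a scribe $y$ with $a(y)=a$ can take $B[P(a)]$.

Entry $a$ is written by the end of round $s$ if both of the following occur:

- the first half has a guest $y$ with $\sigma_{j+2}(y)=1$, $u(y)\le\theta_s$ and $a(y)=a$;
- the second half has a guest $y$ with $\sigma_{j+2}(y)=1$, $u(y)\le2^{-K}$ and $q(y)=P(a)$.

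Each half has at least $g2^{-s-2}$ guests other than $x$. By freshness, the first event fails with probability at most
$$\exp\left(-g2^{-s-2}\cdot\frac{\theta_s}{2W}\right)=e^{-3}.$$
The second fails with probability at most
$$\exp\left(-g2^{-s-2}\cdot\frac{2^{-K}}{2Q}\right)=\exp\left(-S2^{-s-3-3K}\right)\le\exp\left(-2^{K-3}\right)\le e^{-3}.$$
Different rounds use different guests, so they fail independently, each with probability at most $1/4$. The total probability is at most $4^{-K}+4^{-r}\le2\cdot4^{-r}$. ∎

Next we bound the cost of creating and finding scribes.

**Lemma 8.** *The scribe rules add $O(1)$ expected probes to an insertion. A scribe search takes $O(1)$ expected probes, and $O(2^{-K})$ if the ledger is finished.*

*Proof.* Condition on the guest sequence. This fixes the relevant round $r$ and leaves $u(x)$ uniform. Either operation computes $P(a(x))$ only if $u(x)\le\theta_r$ and entry $a(x)$ was blank after round $r-1$. By Lemma 7, the expected cost of this computation is at most
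$$\theta_r\cdot2\cdot4^{-(r-1)}\cdot O(S)=O(2^{-r}).$$
The other $O(1)$ probes occur only if $u(x)\le2^{-K}$. ∎

Finally, we show that an old level is almost always excluded.

**Lemma 9.** *Suppose that $A_j$ has a finished ledger and that $x$ belongs to none of batches $0,\dots,j$. Then a query for $x$ spends $O(2^{-K/2})$ expected probes on the level search in $A_j$.*

*Proof.* We bound the failure probability of each condition for exclusion.

Condition 1 fails only if entry $a$ or $a'$ is blank in a finished ledger of the group. By Lemma 7, this has probability at most $4K4^{-K}$.

Condition 2 fails with probability $O(2^{-5K/4})$.

Condition 3 fails only if $R_j>K$, or if the home of $x$ is among the last $K$ leaves of its subtree in the page. By Lemma 4, this has probability at most $2^{-K}+K2^{-5K}$.

The contents of $A_j$ are determined by the end of batch $j$. Hence the fingerprint of $x$ is independent of the $O(2^{6K})$ fingerprints in the two pages. Condition 4 therefore fails with probability $O(2^{-K})$.

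In total, $A_j$ is searched with probability $O(2^{-K})$. By Cauchy–Schwarz and Lemma 6, the expected cost is $O\big((2^{-K}\,\mathbb E[Z_j^2])^{1/2}\big)=O(2^{-K/2})$. ∎

*Proof of Theorem 1.* Lemmas 6 and 8 give the insertion bound.

Consider a query for $x$. Let $i$ be the batch of $x$ if it is present, and the current batch otherwise. The query visits no level beyond $A_{i+1}$. Its expected cost has five parts.

- Reading the ledgers on entering groups costs $O(1+i/K)$.
- Scribe searches cost $O(1+i2^{-K})$, by Lemma 8, since at most one visited level stores an unfinished ledger.
- Level searches in grouped levels $A_j$ with $j\le i-2$ cost $O(i2^{-K/2})$, by Lemma 9.
- The tail and the level searches in $A_{i-1},A_i,A_{i+1}$ cost $O(1)$, by Lemma 6.
- The $O(\sqrt{\log n})$ ungrouped levels cost $O(1)$ each. They are reached only if $i=\Omega(\log n)$, in which case their total is $O(i/K)$.

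The sum is $O(1+i/K)$. By (1), this is $O(1+\log\delta^{-1}/\log\log n)$. Since batch $0$ has $\Omega(n)$ keys and batch $i$ has $O(n2^{-i/3})$, the amortized expected query time is $O(1)$ at every moment. ∎

## 4 Lower Bounds

In this section we prove Theorem 3. The idea is that a query can skip the slots filled during some period only if the rest of the table describes the keys of that period. When few slots remain to be filled, they cannot hold such a description. The proof allows up to $n^{1/4}$ bits of metadata.

### 4.1 Epochs and masked states

Insert a uniformly random sequence of $n-\lfloor\delta n\rfloor$ distinct keys, and let $y$ be a uniformly random key outside the sequence. Include any coins used by queries among the table's random bits.

For an integer $\gamma\ge2$, put
$$f_j=\lfloor n/\gamma^j\rfloor,\qquad J=\left\lfloor\frac{\log\delta^{-1}}{2\log\gamma}\right\rfloor.$$
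Then $f_J\ge\max\{\lfloor\delta n\rfloor,\lfloor\sqrt n\rfloor\}$. For $1\le j\le J$, ***epoch*** $j$ consists of the insertions that reduce the number of free slots from $f_{j-1}$ to $f_j$. Let $C_j$ be the set of slots that it fills. These sets are disjoint.

Fix a time no earlier than the end of epoch $j$, and a bound $T\le\infty$. Let $G_j$ be the set of keys in the universe whose queries at that time probe $C_j$ within their first $T$ probes.

**Lemma 10.** *Let $C$ be a large constant and let $n$ be large. Suppose that either $\gamma=\lceil C\log n\rceil$, or $\gamma=\lceil C\rceil$ and the time is the end of epoch $j$. If $x$ is a uniformly random key of epoch $j$, then*
$$\Pr[y\in G_j]\ge\Pr[x\in G_j]-1/3.$$

*Proof.* Condition on the random bits and on all entries of the insertion sequence outside epoch $j$. The $N=f_{j-1}-f_j\ge f_{j-1}/2$ keys of the epoch are then sampled without replacement from a fixed set $U'$. This set consists of those keys and the absent keys, so $|U'|\ge2N$.

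The ***masked state*** consists of the metadata and the array, with the contents of $C_j$ replaced by a special symbol. It determines $G_j$, since we can simulate any query until it meets that symbol.

The array before the epoch is fixed by the conditioning. A masked state is therefore specified by the $f_j$ slots left free by the epoch, their current contents, and the metadata. The number $M$ of possible masked states satisfies
$$\ln M\le\frac{f_{j-1}}{\gamma}\big(\ln(e\gamma)+\ln(n+1)\big)+n^{1/4}.$$
At the end of the epoch those slots are still free, and the term $\ln(n+1)$ can be omitted. Under either hypothesis, $\ln M\le N/64$.

Hoeffding's inequality for sampling without replacement [10] says that the fraction of the sample in a fixed set exceeds that set's density in $U'$ by $\varepsilon$ with probability at most $e^{-2\varepsilon^2N}$. Apply it with $\varepsilon=1/8$ to each possible $G_j$.

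Let $\alpha$ and $\beta$ be the fractions of epoch keys and of absent keys that lie in $G_j$, and put $w=N/|U'|\le1/2$. Except with probability $Me^{-N/32}\le1/12$, we have
$$\alpha\le w\alpha+(1-w)\beta+1/8,$$
and hence $\alpha\le\beta+1/4$. Taking expectations gives $\mathbb E\alpha\le\mathbb E\beta+1/3$. ∎

### 4.2 Proof of Theorem 3

In each case we show that the query time is $\Omega(J)$. This suffices, since the claimed bound is $O(1)$ when $J=0$.

First take $\gamma=\lceil C\log n\rceil$, and consider queries after the final insertion.

Suppose that every positive query has expected time at most $t$, and set $T=2t$. A positive query probes its key's slot, so Markov's inequality gives $\Pr[x\in G_j]\ge1/2$. By Lemma 10, $\Pr[y\in G_j]\ge1/6$ for every $j$. The first $T$ probes for $y$ meet at most $T$ of the disjoint sets $C_j$. Hence $2t\ge J/6$.

For negative queries, set $T=\infty$. Every key of epoch $j$ now lies in $G_j$, so the query for $y$ probes each $C_j$ with probability at least $2/3$. Its expected time is at least $2J/3$. By averaging, this also holds for some fixed insertion sequence and absent key. This proves both bounds of $\Omega(\log\delta^{-1}/\log\log n)$.

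Finally, suppose that the table is oblivious and that every negative query has expected time at most $t$. Take $\gamma=\lceil C\rceil$ and $T=\infty$. By Lemma 10, a query for $y$ at the end of epoch $j$ probes $C_j$ with probability at least $2/3$. By Markov's inequality, the first $2t$ entries of the probe sequence of $y$ meet $C_j$ with probability at least $1/6$. The probe sequence is the same for every $j$, so $2t\ge J/6$, and $t=\Omega(\log\delta^{-1})$. ∎

## References

[1] O. Amble and D. E. Knuth. Ordered hash tables. *The Computer Journal*, 1974.

[2] L. Carter, R. Floyd, J. Gill, G. Markowsky and M. Wegman. Exact and approximate membership testers. STOC 1978.

[3] M. A. Bender, W. Kuszmaul and R. Zhou. Optimal non-oblivious open addressing. STOC 2025. arXiv:2503.13628.

[4] M. Farach-Colton, A. Krapivin and W. Kuszmaul. Optimal bounds for open addressing without reordering. FOCS 2024. arXiv:2501.02305.

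[5] M. Farach-Colton, A. Krapivin and W. Kuszmaul. Greedy open addressing revisited: Beyond Yao's lower bound. STOC 2026.

[6] M. Farach-Colton, A. Krapivin and W. Kuszmaul. Incremental open addressing has no time-space tradeoff. arXiv:2611.04186, 2026.

[7] A. Fiat and M. Naor. Implicit $O(1)$ probe search. *SIAM Journal on Computing*, 1993.

[8] A. Fiat, M. Naor, J. P. Schmidt and A. Siegel. Nonoblivious hashing. *Journal of the ACM*, 1992.

[9] M. Fredman and M. Saks. The cell probe complexity of dynamic data structures. STOC 1989.

[10] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 1963.

[11] A. Krapivin, W. Kuszmaul and Y. Wang. Linear probing with non-greedy insertions. arXiv:2607.17494, 2026.

[12] A. C. Yao. Uniform hashing is optimal. *Journal of the ACM*, 1985.
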